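\documentclass[10pt,conference,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Safe}{\mathsf{Safe}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Minimizing Rerailing Automata: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Ehlers' theorem that rerailing automata can be minimized in polynomial time. These automata represent all $\omega$-regular languages and include the deterministic parity automata. We also prove the nesting theorem on which minimality rests, and that a chain of history-deterministic co-Büchi automata can be translated to a minimal rerailing automaton in time polynomial in the input and the output.

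The proof uses one combinatorial lemma, which says that a deterministic graph accepting a saturating path of a strongly connected graph can simulate each of its states. The rerailing property allows us to apply this lemma to a nondeterministic automaton after simply deleting transitions. No games, synchronizing words, or results on history-determinism are needed to minimize a rerailing automaton.
\end{abstract}

\section{Introduction}

The cost of automata-based verification and synthesis grows with the size of the automata involved, and small automata over infinite words are hard to find. Minimizing deterministic Büchi or parity automata is NP-hard~\cite{S10,AE25}. Abu Radi and Kupferman~\cite{AK22} showed that history-deterministic co-Büchi automata with transition-based acceptance can be minimized in polynomial time, but these automata express only some of the $\omega$-regular languages.

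Ehlers~\cite{E25} overcame this limitation with \emph{rerailing automata}. His \emph{central nesting theorem} describes strongly connected parts that must occur, disjoint and nested, in every rerailing automaton for a language. He then builds an automaton with no further states from a chain of co-Büchi automata, and concludes that rerailing automata can be minimized in polynomial time.

The proof has many ingredients. The nesting theorem uses terminal components of runs, a lemma that labels such components, synchronizing words, words that identify a state, and an interleaving of two infinite words. Further arguments show that the chain extracted from a rerailing automaton is history-deterministic, prove that certain intermediate automata are minimal, and compute residual languages by solving parity games. The later \emph{layered automata} of Casares, Löding, and Walukiewicz~\cite{CLW26} have a clean theory, but their minimization theorem takes layered automata as input and compares the result with layered automata. This leaves a question: \emph{Is there a short argument that starts from an arbitrary rerailing automaton and proves minimality among all rerailing automata?}

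We give such an argument. It proves the nesting theorem (Theorem~\ref{thm:nesting}), the construction from a chain (Theorem~\ref{thm:build}), and polynomial-time minimization (Corollary~\ref{cor:main}), with the alphabet and the number of colors part of the input. The automaton we build is essentially that of~\cite{E25}, arranged in layers as in~\cite{CLW26}. The proof is shortened by three observations:
\begin{itemize}
\item \emph{Pruning is enough.} After a rerailing point, all choices give the same dominating color. We may therefore resolve them in any fixed way, and one lemma on deterministic graphs (Lemma~\ref{lem:sat}) then serves both the lower bound and the algorithm.
\item \emph{Disjointness comes from the color thresholds.} Keep only the transitions of color at least $k$. As $k$ varies, the resulting components are pairwise nested or disjoint. Each required state is identified by the words that can be read inside one such component, so two required states cannot coincide.
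\item \emph{Correctness comes from a rank.} Along a run of the constructed automaton, a rank increases until it equals the dominating color. A rerailing point is a point of greatest rank.
\end{itemize}
We use no result of~\cite{E25} or~\cite{CLW26}. The only theorem we cite is a normal form for history-deterministic co-Büchi automata, and it is needed only when the input consists of such automata.

\section{Preliminaries}

\textbf{Graphs:} Fix a finite alphabet $\Sigma$. A \emph{graph} has finitely many states and directed edges, and each edge is labeled by a letter. A state $x$ \emph{reads} a word if the word labels a path from $x$. We write $\Safe(x)$ for the set of finite words that $x$ reads. A graph is \emph{complete} if every state reads every letter. It is \emph{deterministic} if no state has two outgoing edges with the same letter, and then $x\cdot u$ is the state reached from $x$ under $u$. A \emph{pruning} of a graph keeps all states and, for each state and each letter it reads, exactly one edge.

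Strongly connected graphs are required to have an edge, and a \emph{component} is a maximal strongly connected subgraph. Every infinite path eventually stays in a component. An infinite path in a strongly connected graph is \emph{saturating} if every finite path of the graph occurs in it infinitely often. Joining the finite paths one after another shows that saturating paths exist.

\textbf{Graphs over a graph:} Let $C$ be deterministic. A \emph{graph over $C$} comes with a \emph{projection} of its states to the states of $C$ that takes $a$-edges to $a$-edges, for every letter $a$. Paths project to paths, and projections compose. For graphs $G$ and $H$ over $C$, the product $G\times_C H$ consists of the pairs of states with equal projection, and its $a$-edges are pairs of $a$-edges.

We say that $H$ \emph{accepts} an infinite path $\alpha$ of $G$ if some path of $H$ has the same projection as a suffix of $\alpha$. It \emph{covers} $G$ if it accepts all infinite paths of $G$. For states $x$ of $G$ and $y$ of $H$, we write $x\preceq y$ if they have the same projection and $\Safe(x)\subseteq\Safe(y)$. They are \emph{equivalent} if also $y\preceq x$. We add ``over $C$'' to these notions when the base graph is not clear. If $H$ is deterministic, then
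\begin{equation}\label{eq:step}
x\preceq y \ \text{ and } \ x\xrightarrow{u}x' \quad\text{imply}\quad x'\preceq y\cdot u .
\end{equation}
For deterministic graphs, $\preceq$ can be computed in polynomial time, being inclusion of deterministic automata over finite words.

\textbf{Automata:} An \emph{automaton} is a complete graph with an initial state whose edges, or \emph{transitions}, also carry \emph{colors} from $\mathbb{N}$. A \emph{run} is a path from the initial state. The \emph{dominating color} of an infinite path is the least color occurring infinitely often on it. For a colored graph $G$, the graph $G_{\geq k}$ keeps all states and the edges of color at least $k$.

A \emph{co-Büchi automaton} $\N$ has colors $1$ and $2$ and accepts the words having a run with dominating color $2$. It is \emph{safe-deterministic} if $\N_{\geq2}$ is deterministic. It is \emph{history-deterministic} if the transitions can be chosen, depending only on the letters read so far, so that every accepted word gets an accepting run.

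\textbf{Residuals and parities:} Throughout, $L\subseteq\Sigma^\omega$ is $\omega$-regular. Its \emph{residual graph} $T$ has the residuals $u^{-1}L=\{w\mid uw\in L\}$ as states, the initial state $L$, and the edges $K\xrightarrow{a}a^{-1}K$. Consider an infinite path in a graph over $T$ that is labeled $w$ and starts at a state projecting to $K$. Its \emph{parity} is $0$ if $w\in K$ and $1$ otherwise. Taking suffixes or projections preserves the parity. We write $\equiv$ for congruence modulo $2$.

\textbf{Floating automata and chains:} A \emph{tracker} is a complete deterministic graph with an initial state. A \emph{floating automaton} is a deterministic graph $A$ over a tracker $S$. It accepts a word if it accepts the run of $S$ on that word. For $S=T$, these are the floating co-Büchi automata of~\cite{E25}.

Consider co-Büchi or floating automata with languages $L_1\supseteq\dots\supseteq L_n$, and put $L_0=\Sigma^\omega$ and $L_{n+1}=\emptyset$. The \emph{color} of a word $w$ is the greatest $j$ with $w\in L_j$. The automata form a \emph{chain for $L$} if $L$ is the set of words of even color~\cite{ES22,E25}.

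\section{Rerailing automata}

We recall the definition and restate it in the form that we will use.

\begin{definition}[\cite{E25}]\label{def:rerail}
Let $\R$ be an automaton, and let $L$ be the set of words on which the greatest dominating color of a run is even. Then $\R$ is a \emph{rerailing automaton for $L$} if the following holds for every word $w$, every run $\pi$ on $w$, and every $i\in\mathbb{N}$. The first $i$ transitions of $\pi$ can be properly extended to a run $\pi'$ on a finite prefix of $w$ such that all runs on $w$ beginning with $\pi'$ have the same dominating color, this color is at least that of $\pi$, and it is even if and only if $w\in L$.
\end{definition}

A rerailing automaton is \emph{minimal} if no rerailing automaton for the same language has fewer states. We assume that the states of any given rerailing automaton are reachable, since the others can be deleted.

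\begin{lemma}\label{lem:rail}
Let $q$ be a state reached under $u$ in a rerailing automaton for $L$. Let $w\in\Sigma^\omega$, and let $k$ be the greatest dominating color of a path from $q$ labeled $w$.
\begin{enumerate}
\item[(a)] The color $k$ is even if and only if $uw\in L$.
\item[(b)] We can write $w=w'w''$ and reach a state $q'$ from $q$ under $w'$ such that every path from $q'$ labeled $w''$ has dominating color $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a run on $uw$ that is in $q$ after $u$ and has dominating color $k$, and apply Definition~\ref{def:rerail} with $i=|u|$. The common color is at least $k$, and it is at most $k$ by the choice of $k$.
\end{proof}

By (a), the residual $u^{-1}L$ depends only on $q$. Hence every rerailing automaton for $L$ is a graph over $T$.

\section{The structure of rerailing automata}

This section proves the lower bound. We first isolate the one combinatorial fact that it needs.

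\subsection{Preparation: Saturating paths}

\begin{lemma}\label{lem:sat}
Let $Y$ and $H$ be graphs over $C$, where $Y$ is strongly connected and $H$ accepts a saturating path of $Y$.
\begin{enumerate}
\item[(a)] $H$ covers $Y$.
\item[(b)] If $H$ is deterministic, then for every state $y$ of $Y$ there is a state $z$ of $H$ with $y\preceq z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite path $\pi$ of $Y$, let $E(\pi)$ be the set of end states of the paths of $H$ with the same projection as $\pi$. It is nonempty, since $\pi$ occurs in every suffix of the saturating path. König's lemma gives (a).

For (b), choose $\pi$ with $|E(\pi)|$ least. Extending $\pi$ by a path labeled $u$ replaces $E(\pi)$ by
\[
\{z\cdot u\mid z\in E(\pi),\ z\text{ reads }u\}.
\]
This set is never larger, so we may assume that $\pi$ ends in $y$. It is never smaller either, so every $z\in E(\pi)$ reads every $u\in\Safe(y)$.
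\end{proof}

In particular, \emph{covering between deterministic graphs is decidable in polynomial time}: $H$ covers $G$ if and only if, for every component $Y$ of $G$ taken as a graph of its own, each state $y$ of $Y$ has some $z$ in $H$ with $y\preceq z$.

\subsection{How components are nested}

Let $C$ be a deterministic graph over $T$. We will describe the infinite paths of $C$ that have a given parity by a graph over $C$.

\begin{definition}\label{def:layer}
A deterministic graph $B$ over $C$ is \emph{reduced} if it is the disjoint union of its components, no two distinct states are equivalent, and every component contains a state that is $\preceq$-maximal in $B$. It is a \emph{$p$-layer over $C$}, for $p\in\{0,1\}$, if in addition
\begin{enumerate}
\item[(L1)] $B$ accepts every infinite path of $C$ of parity $p$, and
\item[(L2)] every component of $B$ has a saturating path of parity $p$.
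\end{enumerate}
Here acceptance and $\preceq$ are taken over $C$.
\end{definition}

For example, let $L$ contain the words over $\{a,b,c\}$ in which an odd number of letters occur infinitely often. Then $T$ has one state. A $1$-layer over $T$ has three states, each with loops for two of the letters. A $0$-layer over this graph has six states, one for each of these loops. Only three safe languages occur among the six states, but their projections keep them apart. The next theorem will show that every rerailing automaton has to keep them apart as well.

\begin{definition}\label{def:char}
Let $\R$ be a rerailing automaton for $L$. A \emph{characterization of $C$ in $\R$} is a partial map $f$ from the states of $\R$ onto the states of $C$ such that, whenever $f(q)$ is defined,
\begin{enumerate}
\item $q$ and $f(q)$ have the same projection to $T$, and
\item if $f(q)$ reads the letter $a$, then $f(q')=f(q)\cdot a$ for every transition $q\xrightarrow{a}q'$.
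\end{enumerate}
The domain of $f$ and the transitions in 2) form a colored graph $\R[f]$ over $C$.
\end{definition}

Thus, if $f(q)$ reads $w$, then all paths of $\R$ from $q$ labeled $w$ lie in $\R[f]$ and have the same projection to $C$. There is at least one such path, as $\R$ is complete.

\begin{theorem}[Nesting theorem]\label{thm:nesting}
Let $f$ be a characterization of $C$ in a rerailing automaton $\R$ for $L$, and let $B$ be a $p$-layer over $C$. Then $B$ has a characterization $g$ in $\R$ such that $g(q)$, whenever defined, projects to $f(q)$. The parts of $\R[g]$ over the components of $B$ are pairwise disjoint, strongly connected subgraphs of $\R[f]$.
\end{theorem}

This is the central nesting theorem of~\cite{E25}. The appendix compares the two wordings.

\begin{proof}
Put $X=\R[f]$. We work over $C$ unless stated otherwise. For an infinite path $\alpha$ of a graph over $C$, let $\kappa(\alpha)$ be the greatest $k$ such that $X_{\geq k}$ accepts $\alpha$. It exists because $X$ covers $C$. Suppose that a path of $X_{\geq\kappa(\alpha)}$ witnessing this starts at $q$ and is labeled $w$. All paths of $\R$ from $q$ labeled $w$ lie in $X$ and have the same projection, so their greatest dominating color is $\kappa(\alpha)$. By Lemma~\ref{lem:rail}(a),
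\begin{equation}\label{eq:kappa}
\kappa(\alpha)\equiv\text{the parity of }\alpha .
\end{equation}

Fix a component $D$ of $B$ and a saturating path $\sigma$ of $D$ of parity $p$. Put $k=\kappa(\sigma)$, so that $k\equiv p$. Let $G=X\times_C D$, with colors taken from $X$. A state $(q,d)$ of $G$ reads the same words as $d$.

\textbf{Finding a place for $D$:} We claim that some state of $G$ cannot reach an edge of color less than $k$. Suppose otherwise. Choose a pruning $P$ of $G$ that keeps, at each state, the first edge of a shortest path ending with such an edge. Then every state can still reach such an edge in $P$.

Apply Lemma~\ref{lem:rail}(b) to the witness for $\kappa(\sigma)$. It gives a state of $G$ from which all paths projecting to a certain suffix of $\sigma$ have dominating color $k$. One of these paths lies in $P$, so $P_{\geq k}$ accepts $\sigma$ over $D$. By Lemma~\ref{lem:sat}(b), applied over $D$, some state $(q,d)$ reads all of $\Safe(d)$ within $P_{\geq k}$. Since $P$ is deterministic, this state reaches no edge of color less than $k$ in $P$. This contradiction proves the claim.

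Every state of $G$ has an outgoing edge. From the state given by the claim, we can therefore reach a component $Z_D$ of $G$ that no edge leaves. All its colors are at least $k$, and every state of $D$ occurs in it. Its image in $X$ lies in a single component $Y_D$ of $X_{\geq k}$. Writing $q_D$ for $q$ regarded as a state of the graph $Y_D$, we have $d\preceq q_D$ for all $(q,d)\in Z_D$. In particular, $Y_D$ accepts $\sigma$.

\textbf{Identifying its states:} We show that
\begin{equation}\label{eq:same}
d\text{ and }q_D\text{ are equivalent for all }(q,d)\in Z_D .
\end{equation}
Let $\tau$ be a saturating path of $Y_D$. If $X_{\geq k+1}$ accepted $\tau$, it would cover $Y_D$ by Lemma~\ref{lem:sat}(a), and so accept $\sigma$. Hence $\kappa(\tau)=k$. By~\eqref{eq:kappa}, $\tau$ has parity $p$, so $B$ accepts $\tau$ by (L1).

Choose $(q^*,d^*)\in Z_D$ with $d^*$ maximal in $B$. Lemma~\ref{lem:sat}(b) gives a state $b$ of $B$ with $d^*\preceq q^*_D\preceq b$, and maximality forces $b=d^*$. Every $(q,d)\in Z_D$ is reachable from $(q^*,d^*)$ within $Z_D$, so $q_D\preceq d$ by~\eqref{eq:step}. This proves~\eqref{eq:same}.

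\textbf{Disjointness:} Make these choices for every component of $B$, and suppose that $(q,d)\in Z_D$ and $(q,d')\in Z_{D'}$. The graphs $Y_D$ and $Y_{D'}$ are components of $X_{\geq k}$ and $X_{\geq k'}$ for some $k$ and $k'$, say with $k\leq k'$. They share $q$, so $Y_{D'}$ is a subgraph of $Y_D$. Then $d'\preceq d$ by~\eqref{eq:same}.

Let $u$ lead from $d'$ to a maximal state of $B$. By~\eqref{eq:step}, $d'\cdot u\preceq d\cdot u$, so these states are equal and $D=D'$. Now~\eqref{eq:same} says that $d$ and $d'$ are equivalent, so $d=d'$.

The union of the state sets of all $Z_D$ is therefore a partial map $g$ onto the states of $B$. It is a characterization because no edge of $X\times_C D$ leaves $Z_D$, and the part of $\R[g]$ over $D$ is a copy of $Z_D$.
\end{proof}

\section{Computing a minimal rerailing automaton}

We now build an automaton that has only the states demanded by Theorem~\ref{thm:nesting}.

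\subsection{Preparation: A chain over the residual graph}

The construction starts from a chain of floating automata over $T$. We first convert the other kinds of input to this form. For chains of history-deterministic automata, we use the following result of Kuperberg and Skrzypczak~\cite{KS15}, as stated in~\cite[Section~2]{AK22}: \emph{a history-deterministic co-Büchi automaton can be transformed in polynomial time into an equivalent safe-deterministic one in which every state reached under a word $u$ accepts exactly the residual of the language by $u$.}

\begin{lemma}\label{lem:input}
From a rerailing automaton for $L$, or from a chain of history-deterministic co-Büchi automata for $L$, we can compute $T$ and a chain of floating automata over $T$ for $L$, in time polynomial in the sizes of the input and of $T$.
\end{lemma}
\begin{proof}
Say that a tracker \emph{tracks} a language if words leading to the same state have the same residual in that language.

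\textbf{Safe-deterministic automata:} We first obtain a chain $\N_1,\dots,\N_n$ of safe-deterministic co-Büchi automata for $L$. For a history-deterministic chain, we use the cited result. Any pruning $S_j$ of $\N_j$ then tracks the language of $\N_j$.

For a rerailing automaton $\R$, renumber the colors, preserving order and evenness, so that the greatest color $n$ is at most twice the number of transitions. Take any pruning $P$ of $\R$. It tracks $L$ by Lemma~\ref{lem:rail}(a). Let $\N_j$ be $\R$ with color $2$ on the transitions of $P_{\geq j}$ and color $1$ on all others. Let $k$ be the greatest dominating color of a run of $\R$ on $w$. Then $\N_j$ rejects $w$ for $j>k$. It accepts $w$ for $j\leq k$, by going to the state $q'$ of Lemma~\ref{lem:rail}(b) and following $P$ from there. So these automata form a chain for $L$.

\textbf{Floating automata:} For a tracker $S$, define a floating automaton $S\otimes\N_j$ over $S$. Its states are the pairs $(s,q)$ reachable in $S$ and $\N_j$ under a common word. It has an edge $(s,q)\xrightarrow{a}(s\cdot a,q')$ for each transition $q\xrightarrow{a}q'$ of color $2$. Call $w$ and $w'$ \emph{$S$-related} if $w=uv$ and $w'=u'v$, where $u$ and $u'$ lead to the same state of $S$. By construction, $S\otimes\N_j$ accepts $w$ if and only if $\N_j$ accepts a word $S$-related to $w$. This has two consequences.
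\begin{enumerate}
\item If $S$ tracks the language of $\N_j$, then $S\otimes\N_j$ is equivalent to $\N_j$.
\item If $S$ tracks $L$, then $S\otimes\N_1,\dots,S\otimes\N_n$ is a chain for $L$. Indeed, the new color of $w$ is the greatest old color of an $S$-related word, and such a word is in $L$ if and only if $w$ is.
\end{enumerate}
By 2), the automata $T\otimes\N_j$ are as required, and it remains to compute $T$.

\textbf{Residuals:} The automata $S_j\otimes\N_j$ or $P\otimes\N_j$, depending on the input, form a chain of floating automata for $L$. Let $L_j$ be their languages. We have $u^{-1}L\neq v^{-1}L$ if and only if there are $i\not\equiv j$ in $\{0,\dots,n\}$ with
\[
u^{-1}L_i\cap v^{-1}L_j\ \not\subseteq\ u^{-1}L_{i+1}\cup v^{-1}L_{j+1}.
\]
Each of these four languages has a floating automaton, obtained by moving the initial state of a tracker. Let $S$ be the reachable part of the product of the four trackers. Replace each of the four automata $A$, with tracker $S'$, by the equivalent automaton $S\times_{S'}A$ over $S$. Over $S$, intersection is the product, union is the disjoint union, and inclusion is covering. So we can compare residuals in polynomial time. A breadth-first search that keeps one word per residual now constructs $T$.
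\end{proof}

\subsection{Building the automaton}

Fix a chain $A_1,\dots,A_n$ of floating automata over $T$ for $L$. Put $A_0=T$, and let $A_{n+1}$ be empty. The \emph{level} of an infinite path of a graph over $T$ is the greatest $j$ such that $A_j$ accepts it over $T$. As all states of $T$ are reachable, the definition of a chain shows that the level is congruent to the parity, and that $A_j$ accepts exactly the paths of level at least $j$.

\begin{lemma}\label{lem:layer}
Given the chain, a deterministic graph $C$ over $T$, and $p\in\{0,1\}$, we can compute a $p$-layer over $C$ in polynomial time.
\end{lemma}
\begin{proof}
For each $j\equiv p$ in $\{0,\dots,n\}$, select the components of $C\times_T A_j$ that $A_{j+1}$ does not cover over $T$. Let $B$ be their disjoint union, viewed over $C$.

An infinite path of $C$ of parity $p$ has a level $j\equiv p$. So a suffix of it lifts to a component of $C\times_T A_j$, and $A_{j+1}$ does not cover this component. This gives (L1). A saturating path of a component selected for $j$ is accepted by $A_j$ and, by Lemma~\ref{lem:sat}(a), not by $A_{j+1}$. This gives (L2).

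Now merge equivalent states. By~\eqref{eq:step}, the result is a deterministic graph over $C$ with unchanged safe languages. The image of a component is strongly connected and no edge leaves it, so the result is again the disjoint union of its components. Saturating paths map to saturating paths, so (L1) and (L2) persist. Finally, delete the components without a maximal state. Every deleted state $b$ has a remaining state $b'$ with $b\preceq b'$, so (L1) still holds.
\end{proof}

Put $C_0=T$. For $0\leq i\leq n$, use Lemma~\ref{lem:layer} to compute a $p$-layer $C_{i+1}$ over $C_i$ with $p\equiv i+1$.

By induction, $A_i$ covers $C_i$. Indeed, each component of $C_{i+1}$ has a saturating path whose level is at least $i$ and is congruent to $i+1$, so $A_{i+1}$ covers the component by Lemma~\ref{lem:sat}(a). In particular, $C_{n+1}$ is empty.

A \emph{leaf} is a state of some $C_i$ to which no state of $C_{i+1}$ projects. For a leaf $\ell$ of $C_i$ and $j\leq i$, let $\ell_j$ be its projection to $C_j$. For $j>i$, we leave $\ell_j$ undefined. Every state of $C_j$ is $\ell_j$ for some leaf $\ell$.

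\begin{definition}\label{def:M}
The automaton $\M$ has the leaves as its states. The initial state is any leaf $\ell$ with $\ell_0=L$. Given a leaf $\ell$ and a letter $a$, let $c$ be greatest such that $\ell_c$ is defined and reads $a$. Then $\ell$ has an $a$-transition of color $c$ to every leaf $\ell'$ with $\ell'_c=\ell_c\cdot a$.
\end{definition}

Since $C_0$ is complete, so is $\M$. A transition of color $c$ moves $\ell_j$ along an edge of $C_j$ for every $j\leq c$. As in~\cite{E25}, the color of a transition depends only on its source and its letter.

\begin{theorem}\label{thm:build}
$\M$ is a minimal rerailing automaton for $L$. It is computed from the chain over $T$ in time polynomial in the sizes of the input and of $\M$.
\end{theorem}
\begin{proof}
\textbf{Correctness:} Fix a word $w$. Consider a run on a finite prefix of $w$ that ends in $\ell$ and leaves the suffix $v$ unread. Its \emph{rank} is the greatest $r$ such that $\ell_r$ is defined and reads $v$. The next transition has color at least $r$ and moves $\ell_r$ along its path for $v$, so ranks never decrease.

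Along an infinite run, the ranks thus stabilize at some $r$, and from then on the colors are at least $r$. If they were eventually greater than $r$, then eventually $\ell_{r+1}$ would read the remaining suffix. So $r$ is the dominating color of the run.

Let $\pi$ be a run on $w$, and let $i\in\mathbb{N}$. Among the runs on finite prefixes of $w$ that properly extend the first $i$ transitions of $\pi$, choose one, $\pi'$, of greatest rank $r$. All runs on $w$ beginning with $\pi'$ have dominating color $r$, and that of $\pi$ is at most $r$.

Let $\pi'$ end in $\ell$, and let $\alpha$ be the path of $C_r$ from $\ell_r$ for the unread suffix. It has parity $0$ if and only if $w\in L$. Suppose that its parity is not congruent to $r$. By (L1), a path $\beta$ of $C_{r+1}$ projects to a suffix of $\alpha$. Any continuation of $\pi'$ takes a transition of color $r$ after this suffix has begun. By Definition~\ref{def:M}, we can redirect that transition to a leaf that projects to the current state of $\beta$. The rank then exceeds $r$, a contradiction. So $r$ is even if and only if $w\in L$.

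For $i=0$, the rank $r$ is the greatest dominating color of a run on $w$. Hence $\M$ has the language $L$ and satisfies Definition~\ref{def:rerail}.

\textbf{Minimality:} Let $\R$ be any rerailing automaton for $L$. Its projection to $T$ is a characterization $f_0$ of $C_0$. Theorem~\ref{thm:nesting} yields characterizations $f_i$ of all $C_i$ such that $f_{i+1}(q)$, when defined, projects to $f_i(q)$. For each leaf $\ell$, say of $C_i$, choose a state $q$ of $\R$ with $f_i(q)=\ell$. If the same state is chosen for two leaves, then one of them projects to the other, so they are equal. Thus $\R$ has at least as many states as $\M$.

\textbf{Time:} Each $C_i$ has at most as many states as there are leaves, and we apply Lemma~\ref{lem:layer} only $n+1$ times.
\end{proof}

\begin{corollary}\label{cor:main}
A minimal rerailing automaton for $L$ can be computed
\begin{enumerate}
\item from a chain of history-deterministic co-Büchi automata for $L$, in time polynomial in the sizes of the input and the output, and
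\item from any rerailing automaton for $L$, in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:input} and Theorem~\ref{thm:build}. The graph $T=C_0$ has at most as many states as $\M$. In the second case, $\M$ has at most as many states as the input.
\end{proof}

\section{Related work}

The theorems proved here are due to Ehlers~\cite{E25}. So are floating automata, saturating words, characterizing components, and the plan of alternately taking products with a chain and reducing them. Our number $\kappa(\sigma)$ corresponds to his choice of a terminal component of highest color. The shortening comes from working with the components of $X_{\geq k}$ and with prunings, which leads to~\eqref{eq:same} directly, and from the proofs of Lemma~\ref{lem:input} and of correctness. We never need to show that a layer is minimal among floating automata. Chains of co-Büchi automata were introduced by Ehlers and Schewe~\cite{ES22}.

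Casares, Löding, and Walukiewicz~\cite{CLW26} introduced layered automata, that is, towers of deterministic graphs whose leaves are the states of an alternating automaton. We took this presentation from them for the graphs $C_i$ and for Definition~\ref{def:M}. They minimize consistent layered automata in polynomial time and also obtain canonicity, history-determinism, and a description by congruences, extending~\cite{LW25}. We do not address these properties. In their minimization theorem the competing automata come with layers, whereas Theorem~\ref{thm:nesting} has to find the layers in an arbitrary rerailing automaton.

Reduced graphs are the safe-minimal, safe-centralized automata of Abu Radi and Kupferman~\cite{AK22}, taken relative to a base graph. Their work also contains a counterpart of Lemma~\ref{lem:sat}(b), and the idea of using a maximal state to turn two inclusions of safe languages into an equality. Minimizing a set of end states, as in our proof of that lemma, is a standard device for deterministic presentations of sofic shifts~\cite{F75,LM95}. The alternation of parities from layer to layer follows Zielonka trees~\cite{Z98} and the alternating cycle decomposition~\cite{CCFL24}.

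\section{Conclusion \& Outlook}

We have derived the minimization of rerailing automata from one lemma on saturating paths. The lemma decides which components enter a layer, compares residuals, and locates each layer inside every rerailing automaton for the language. We did not revisit the application to realizability checking in~\cite{E25}.

Casares, Löding, and Walukiewicz~\cite{CLW26} conjecture that their canonical automata are minimal among all history-deterministic alternating parity automata. Our lower bound does not settle this. It uses, in~\eqref{eq:kappa}, that the \emph{greatest} dominating color decides acceptance, and a proof of the conjecture along these lines would need a substitute for that fact.

\appendix

\subsection{The wording of the nesting theorem}

This appendix is not needed for minimization. It checks that we have covered Theorem~1 of~\cite{E25}, whose outer and inner automata $\mathcal{A}^A$ and $\mathcal{A}^B$ are our $C$ and $B$. That theorem assumes $C$ and $\R[f]$ to be strongly connected, which we do not need. We follow the proof in~\cite{E25} on two points: characterization functions commute with transitions, and the uniformity hypothesis on saturating words, printed for $\mathcal{A}^A$, concerns $\mathcal{A}^B$. That hypothesis gives (L2).

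The remaining hypotheses say that $B$ is minimized and that it accepts what $C$ accepts with parity $p$. They can be read over $C$ or over $T$. The minimization procedure of~\cite{E25} compares states over $C$ and, once edges between components are dropped, returns a reduced graph. If acceptance is also read over $C$, we get (L1), and Theorem~\ref{thm:nesting} applies.

The two readings cannot be mixed. Let $L$ be the set of words over $\{a,b,c\}$ with finitely many letters $c$. Let $C$ have two states, with $a$- and $b$-loops at both and with $c$ exchanging them. Giving color $1$ to $c$ and color $2$ to $a$ and $b$ turns $C$ into a rerailing automaton for $L$. Let $B$ have one state with $a$- and $b$-loops over the first state of $C$, and two states over the second, one with an $a$-loop and one with a $b$-loop. Then $B$ is reduced over $C$, satisfies (L2) for $p=0$, and has the language $L$ over $T$. Yet its three components do not fit into two states.

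It remains to read both hypotheses over $T$. Then $B$ has as few states as possible for its language, subject to using only paths of $C$ that it already used. After dropping edges between components, such a graph meets the structural assumptions of the following proposition, so this reading is covered too.

\begin{proposition}
Let $\R$, $C$, and $f$ be as in Theorem~\ref{thm:nesting}. Let $B$ be a deterministic graph over $C$ that is the disjoint union of its components, has no two distinct states equivalent over $C$, and has no component that covers another one over $T$. Suppose that (L2) holds and that $B$ accepts over $T$ every infinite path of $C$ of parity $p$. Then the conclusion of Theorem~\ref{thm:nesting} holds for $B$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:input} and~\ref{lem:layer}, there is a $p$-layer $B^*$ over $C$. We show that every component $D$ of $B$ is isomorphic over $C$ to a component of $B^*$. Distinct components then have distinct partners, as $B$ has no equivalent states, and we can restrict the characterization of $B^*$ given by Theorem~\ref{thm:nesting}.

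By (L2) for $B$, (L1) for $B^*$, and Lemma~\ref{lem:sat}(a), some component $D^*$ of $B^*$ covers $D$ over $C$. Let $\sigma^*$ be a saturating path of $D^*$ of parity $p$. Some component of $B$ accepts $\sigma^*$ over $T$. This component covers $D^*$, and hence $D$, over $T$, so it is $D$. Therefore $D$ and $D^*$ have infinite paths $\alpha$ and $\alpha^*$ with the same projection to $C$, whose projection to $T$ is that of a suffix of $\sigma^*$.

We claim that $\alpha^*$ is saturating. Let $\pi$ be a finite path of $D^*$, and let $K$ be the projection to $T$ of a state of $D^*$. Start with the empty word $u$ and go through the states of $D^*$ over $K$. Whenever the current state reads $u$, extend $u$ so that the path from this state contains $\pi$. In the end, some state over $K$ reads $u$, and every path labeled $u$ from a state over $K$ contains $\pi$. The path of $T$ from $K$ labeled $u$ occurs infinitely often in the projection of $\sigma^*$. So $\pi$ occurs infinitely often in $\alpha^*$, as claimed.

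Thus $D$ and $D^*$ accept saturating paths of each other over $C$. For a maximal state $d^*$ of $D^*$, Lemma~\ref{lem:sat}(b) gives $d^*\preceq d\preceq d^{**}$ with $d$ in $D$ and $d^{**}$ in $D^*$. So $d$ and $d^*$ are equivalent. Neither graph has two distinct equivalent states, so by~\eqref{eq:step} the map $d\cdot u\mapsto d^*\cdot u$ is the required isomorphism.
\end{proof}

\end{document}
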